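\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand\qedsymbol{Q.E.D.}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Aa}{\mathscr A}
\newcommand{\Ba}{\mathscr B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\wD}{\widetilde{\mathfrak D}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
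\DeclareMathOperator{\sdim}{sdim}

\title{Lifting Curves and Descending Complexes for the Type $B$ Zigzag Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heng and Nge attach a complex over the type $B$ zigzag algebra to each trigraded arc in a marked disc. Their main theorem says that this assignment is equivariant for the type $B$ braid group, and that extension of scalars turns it into the Khovanov--Seidel complex of the preimage of the arc in a branched double cover. We give a short proof. An explicit change of basis replaces the classification of strings and the induction over them. A descent lemma and an Euler characteristic then give both the braid relations and the equivariance.
\end{abstract}

\maketitle

\section{Background and Outline of the Paper}

Khovanov and Seidel \cite{KS} let the braid group act on complexes of projective modules over a zigzag algebra. They showed that the action can be read from pictures: a bigraded arc in a marked disc determines a complex, and their assignment $L_A$ commutes with braids. The type $B$ braid group $\cA(B_n)$ was treated by Gadbled, Thiel and Wagner \cite{GTW} through its extended affine type $A$ presentation. Heng and Nge \cite[Chapter 1]{Nge}, \cite{HN} treated it through its own Dynkin diagram, using a real algebra $\Ba_n$ with an additional $\Z/2\Z$-grading.

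Write $\cK_B$ and $\cK_A$ for the bounded homotopy categories of finitely generated projective modules, bigraded over $\Ba_n$ and graded over the type $A$ zigzag algebra $\Aa_{2n-1}$. We reprove the main theorem of Heng and Nge \cite[Theorems 1.1.3 and 1.5.8]{Nge}, including the existence of the action that it refers to.

\begin{theorem}[= Proposition \ref{iso}, Theorem \ref{action} and Theorem \ref{main}]\label{intro}
Let $n\ge2$. Then $\C\otimes_\R\Ba_n\cong\Aa_{2n-1}$ as graded algebras, and $\cA(B_n)$ acts weakly on $\cK_B$. The square
\[
\begin{tikzcd}[column sep=2.6cm]
\left\{\begin{array}{c}\text{isotopy classes of trigraded}\\ \text{admissible curves in }\D^B\end{array}\right\}
\arrow[r,"\m"]\arrow[d,"L_B"']
&
\left\{\begin{array}{c}\text{isotopy classes of bigraded}\\ \text{admissible multicurves in }\D^A\end{array}\right\}
\arrow[d,"L_A"]\\
\cK_B\arrow[r,"\Aa_{2n-1}\otimes_{\Ba_n}-"]&\cK_A
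\end{tikzcd}
\]
commutes, and its four maps are $\cA(B_n)$-equivariant.
\end{theorem}

Commutativity and equivariance are meant up to isomorphism of objects. The group acts on the right column through $\Psi:\cA(B_n)\to\cA(A_{2n-1})$. We also recover the faithfulness of the action on $\cK_B$ (Corollary \ref{faithful}).

In \cite{Nge}, commutativity is proved by cutting the curve into $1$-strings. These fall into six families, four of them infinite, and a change of basis is constructed for each family in an induction along the curve. The later version \cite{HN} singles out commutativity as its most technical proof, and we know of no other proof. Further computations in \cite{Nge} establish the braid relations and determine a parity shift in the equivariance of $L_B$. We replace all of these by three observations.
\begin{enumerate}
\item The complexification of $L_B(\check c)$ has an explicit basis indexed by the crossings of the lifted curve. In this basis the differential is that of $L_A$, up to one nonzero scalar on each segment. On an arc, such scalars can be rescaled away.
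\item If the endomorphisms of a complex form a field, then its complexification determines it up to the parity shift $\sh1$.
\item The superdimension of a complex is a braid invariant that detects $\sh1$. On $L_B(\check c)$ it records whether $c$ is oriented towards the branch point or away from it.
\end{enumerate}
Our inputs are the standard descriptions of the two braid groups as mapping class groups, and two type $A$ theorems of Khovanov and Seidel (Theorems \ref{KS1} and \ref{KS2}). The earlier proof uses the same inputs. We take only definitions from \cite{Nge,HN}.

Several of the ideas have earlier sources. The embedding $\Ba_n\subset\Aa_{2n-1}$ is due to Heng and Nge. So is the plan of proving equivariance up to $\sh1$ and then fixing the parity, and the matrix $\left(\begin{smallmatrix}1&-i\\1&i\end{smallmatrix}\right)$ behind (1) occurs in their case analysis. The superdimension factors through the Grothendieck group that they compute. Rescaling along a path is familiar from string modules \cite{BR}. Observation (2) is an elementary instance of the Noether--Deuring theorem combined with the uniqueness of gradings up to shift \cite{GG}. That a grading determines an orientation goes back to \cite{Sei}. Amiot \cite{Ami} uses double covers in a similar way for skew-gentle algebras, where a symmetric curve also gives two objects downstairs.

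\subsection*{Outline of the paper}
Section \ref{top} describes graded curves and their lifts. Section \ref{alg} introduces the two algebras and their bimodule complexes. Section \ref{rel} proves the descent lemma and constructs the action. Section \ref{mainsec} defines $L_A$ and $L_B$ and completes the proof.

\section{Braid Groups and Graded Curves in the Two Discs}\label{top}

In this section we set up the top row of the square, and list the crossings of a lifted curve.

\subsection{The branched cover}
Let $\D^A=\{\xi\in\C:|\xi|\le n+1\}$, with marked points $\Delta=\{\pm1,\dots,\pm n\}$. Let $\D^B$ be its quotient by $r(\xi)=-\xi$, with coordinate $\xi^2$ and marked points named $0,1,\dots,n$. Let $\varrho_1,\dots,\varrho_{2n-1}$ be the intervals between consecutive points of $\Delta$, and let $b_j\subset\D^B$ be the image of $[j-1,j]$. Put
\[
j^\pm=n\pm(j-1)\qquad(1\le j\le n).
\]
The preimage of $b_j$ is $\varrho_{j^+}\cup\varrho_{j^-}$, and the set $\{j^+,j^-\}$ has one element when $j=1$.

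The group $\cA(A_{2n-1})$ is the mapping class group of $(\D^A,\Delta)$, generated by the half twists $\sigma^A_k$ along the $\varrho_k$. The group $\cA(B_n)$ is the group of mapping classes of the marked disc $\D^B$ that fix $0$. It is generated by the full twist $\sigma_1$ along $b_1$ and the half twists $\sigma_j$ along $b_j$ for $j\ge2$. Represent such a class by a diffeomorphism $f$ that is the identity near $0$ and near the boundary. Its lift $F$ to $\D^A$ that fixes the boundary commutes with $r$. This defines the homomorphism $\Psi$ (see \cite{BH}), with
\[
\Psi(\sigma_j)=\prod_{k\in\{j^+,j^-\}}\sigma^A_k .
\]
An \emph{admissible curve} is the image of some $b_j$, or of some $\varrho_k$, under the relevant group. It is an arc between two distinct marked points. A \emph{multicurve} is a finite disjoint union of curves.

\subsection{Bigradings and trigradings}
Put $h(\xi)=\prod_{k=1}^n(\xi^2-k^2)$. Let $\wD$ consist of the triples $(\xi,\R\zeta,\phi)$, where $\xi\in\D^A\setminus\Delta$, the line $\R\zeta\subset\C$ is a tangent line at $\xi$, and $\phi\in\R^2$ satisfies
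\[
2\pi\phi_1\equiv\arg\big(\zeta^2h(\xi)^{-2}\big),\qquad 2\pi\phi_2\equiv\arg h(\xi)\pmod{2\pi}.
\]
This is a connected $\Z^2$-covering of the projectivised tangent bundle. Its monodromy is $(1,0)$ along a fibre and $(-2,1)$ around a marked point, so it is the covering of \cite[Section 3d]{KS}. A \emph{bigrading} of an arc is a continuous choice of $\phi$ along its tangent lines. A diffeomorphism $F$ acts on bigraded arcs through the unique lift $\tilde F$ of $DF$ that is trivial over the boundary.

Suppose that an arc with bigrading $\psi$ meets an arc with bigrading $\phi$ transversally at an unmarked point $x$. The \emph{local index} is obtained by turning the first tangent line clockwise onto the second and comparing the lifts. Explicitly, it is
\begin{equation}\label{index}
(x_1,x_2)=\big(\lceil\phi_1(x)-\psi_1(x)\rceil,\ \phi_2(x)-\psi_2(x)\big)\in\Z^2.
\end{equation}

The vector $e^{\pi i(\phi_1+2\phi_2)}$ spans $\R\zeta$, so \emph{a bigraded arc is oriented}. The lift $\tilde F$ transports these orientations in the same way as $DF$. This is true over the boundary, and hence everywhere because $\wD$ is connected.

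Since $h$ is even, $r$ lifts to the involution $\tilde r(\xi,\R\zeta,\phi)=(-\xi,\R\zeta,\phi)$. Away from $\xi=0$, the space $\wD$ therefore covers the projectivised tangent bundle of the punctured disc $\D^B$, with deck group $\Z^2\times\Z/2\Z$. A \emph{trigrading} $\check c$ of a curve $c\subset\D^B$ is a lift of its tangent lines to this covering. It amounts to two pieces of data:
\begin{itemize}
\item an $\tilde r$-invariant bigrading of the preimage of $c$ in $\D^A$;
\item a choice of one of the two lifts of $c\setminus\{0\}$, which we call the \emph{marked} lift.
\end{itemize}
The bigraded preimage is by definition $\m(\check c)$. It consists of two arcs if $0\notin c$. If $c$ ends at $0$, it is one arc through $0$, and the bigradings of its halves agree there because $\tilde r$ fixes every point over $0$. In that case we call $\check c$ \emph{incoming} if the marked half is oriented towards $0$.

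Isotopies lift, so $\m$ is defined on isotopy classes. A diffeomorphism $f$ as above acts on trigraded curves through $\tilde F$.

\begin{proposition}\label{mequiv}
The map $\m$ is $\cA(B_n)$-equivariant. If $c$ ends at $0$, then $\sigma\check c$ is incoming if and only if $\check c$ is.
\end{proposition}
\begin{proof}
The map $\tilde r\tilde F\tilde r$ is a lift of $DF$ that is trivial over the boundary, so it equals $\tilde F$. Hence $\tilde F$ carries $\m(\check c)=\check c\cup\tilde r\check c$ to $\m(f\check c)$. Moreover $F$ fixes $0$, carries marked lift to marked lift, and respects the orientations.
\end{proof}

\subsection{Normal forms and crossings}
For $1\le j\le n$, let $d_j^\pm\subset\D^A$ be the vertical chord $\operatorname{Re}\xi=\pm(j-\frac12)$, and let $d_j\subset\D^B$ be the common image. The $d_j$ cut $\D^B$ into regions $D_0,\dots,D_n$, with $j\in D_j$. In $\D^A$ we use the chords
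\[
\theta_n=d_1^+,\qquad \theta_{j^\pm}=d_j^\pm\quad(j\ge2).
\]
Note that $d_1^-$ is left out. In both discs, each region contains exactly one marked point.

The \emph{crossings} of a curve are its intersections with the chords. For a crossing $x$ we write $x_0$ for the number of its chord, and call $x$ an $x_0$-crossing. An \emph{essential segment} is a piece of the curve between consecutive crossings. The curve is in \emph{normal form} if it is transverse to the chords and no essential segment bounds, together with a piece of a chord, a disc without marked points. An isotopy always achieves this, and we assume it from now on. We write $x\to w$ for an essential segment that runs from $x$ to $w$ clockwise about the marked point of its region.

Khovanov and Seidel \cite[Section 3e]{KS} bigrade the chords so that the local indices at the ends of each $x\to w$ satisfy
\begin{equation}\label{KSrule}
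(w_1,w_2)=\begin{cases}(x_1+1,\ x_2)&\text{if }w_0=x_0+1,\\(x_1+1,\ x_2-1)&\text{otherwise.}\end{cases}
\end{equation}
Following \cite{Nge}, we keep their bigradings on the $d_j^+$, and give $d_j^-$ the bigrading transported by $\tilde r$.

Let $y$ be a $j$-crossing of a trigraded curve $\check c$, with preimages $y^\pm\in d_j^\pm$. By symmetry, $\m(\check c)$ has the same local index $(y_1,y_2)$ at both preimages. Put $y_3=0\in\Z/2\Z$ if $y^+$ lies on the marked lift, and $y_3=1$ otherwise. Then $(y_1,y_2,y_3)$ is the trigraded local index of $y$, for the trigrading of $d_j$ with marked lift $d_j^+$.

A $1$-crossing $y$ is \emph{paired} if the curve continues from it through $D_0$ to another $1$-crossing $y'$. Otherwise the curve continues to its endpoint $0$. We then call $y$ \emph{unpaired} and put $y'=y$.

\begin{lemma}\label{lift}
Let $S$ be the strip between $d_1^-$ and $d_1^+$.
\begin{enumerate}
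\item A bigraded arc crossing $S$ from side to side has the same local index at both ends.
\item If $y$ is paired, then $(y'_1,y'_2,y'_3)=(y_1,y_2,y_3+1)$.
\item The multicurve $\m(\check c)$ is in normal form. Its crossings are the $y^\pm$, provided that for each $1$-crossing $y$ we identify $y^-$ with $(y')^+$. Its essential segments are the two lifts $y^\pm\to z^\pm$ of each essential segment $y\to z$ of $c$ outside $D_0$. For such a segment, $z_3=y_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend the bigrading of $d_1^+$ continuously to a function $\psi$ on $S$ that bigrades every vertical chord. The function $\psi(\xi)-\psi(-\xi)$ is continuous, takes values in $\Z^2$ and vanishes at $0$. So $\psi$ restricts to the chosen bigrading of $d_1^-$. Straighten the given arc, keeping it transverse to the sides of $S$. It is now transverse to every vertical chord, so \eqref{index} is constant along it. This proves (1).

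The strip $S$ is the preimage of $D_0$. A piece of $c$ in $D_0$ either ends at $0$ or, by normal form, goes around $0$. In both cases $\m(\check c)$ crosses $S$ from $y^-$ to $(y')^+$. If $y$ is paired, these two points lie on the same lift of $c\setminus\{0\}$, so $y^+$ and $(y')^+$ lie on different lifts. With (1), this proves (2).

Each $D_j$ with $j\ge1$ has two disjoint copies in $\D^A$. These are the regions cut out by the $\theta_k$, except that $S$ is attached to the copy containing $-1$. Attaching $S$ only prolongs segments from $y^-$ to $(y')^+$. Since $r$ preserves the clockwise direction, and $y^+$ and $z^+$ lie on the same lift, (3) follows.
\end{proof}

\section{The Zigzag Algebras of Types $A$ and $B$}\label{alg}

In this section we identify $\Aa=\Aa_{2n-1}$ with the complexification of $\Ba=\Ba_n$, and do the same for the bimodule complexes. Paths are composed from left to right. The symbols $[1]$, $\{1\}$ and $\sh1$ denote the cohomological shift, the upward shift of the $\Z$-grading, and the shift of parity.

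\subsection{The algebras}
The complex algebra $\Aa$ has vertices $1,\dots,2n-1$, idempotents $e^A_k$ and arrows $(k|l)^A$ for $|k-l|=1$. It is subject to the \emph{zigzag relations}: a product of two arrows is zero unless it returns to its starting vertex $k$, and all such products that return to $k$ equal the same element $X^A_k$. The idempotents, the arrows and the $X_k^A$ form a basis, so $\dim_\C\Aa=8n-6$. Arrows pointing towards the middle vertex $n$ have degree $1$, and the others have degree $0$.

The real algebra $\Ba$ has vertices $1,\dots,n$, idempotents $e_j$, arrows $(j|l)$ for $|j-l|=1$, and an extra generator $\iota_j\in e_j\Ba e_j$ for each $j\ge2$. The arrows satisfy the zigzag relations, which define elements $X_j$. In addition,
\[
\iota_j^2=-e_j,\qquad \iota_j(j|l)=(j|l)\iota_l\ \ (j,l\ge2),\qquad (1|2)\iota_2(2|1)=0,\qquad \iota_2X_2=X_2\iota_2 .
\]
The arrows $(j+1|j)$ have degree $1$ and the other generators have degree $0$. The $\iota_j$ are odd and the other generators are even. We use the fields $K_1=\R e_1$ and $K_j=\R e_j+\R\iota_j$ for $j\ge2$, and the projective modules $P_j=\Ba e_j$ and $P^A_k=\Aa e^A_k$.

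\begin{proposition}\label{iso}
There is an isomorphism of graded algebras $\C\otimes_\R\Ba\to\Aa$ given by
\[
e_j\mapsto\sum_{k\in\{j^+,j^-\}}e^A_k,\qquad \iota_j\mapsto i\big(e^A_{j^+}-e^A_{j^-}\big),\qquad (j|l)\mapsto(j^+|l^+)^A+(j^-|l^-)^A .
\]
\end{proposition}
\begin{proof}
The images have the right degrees and satisfy the relations. The map is onto, because its image contains all the idempotents $e^A_k$ and hence all the arrows.

In $\Ba$, a path containing two arrows reduces to an element of some $K_jX_j$. An arrow times an $X_l$ is zero. For $n\ge3$ this follows from the zigzag relations. For $n=2$ we have $(1|2)X_2=-(1|2)\iota_2X_2\iota_2=0$, and likewise $(2|1)X_1=X_2(2|1)=0$. So $\Ba$ is spanned by $e_1$, $X_1$ and the $K_j$-multiples of $e_j$, $X_j$, $(j|j-1)$, $(j-1|j)$ for $j\ge2$. Thus $\dim_\R\Ba\le8n-6$, and the map is bijective.
\end{proof}

We regard $\Ba$ as a real subalgebra of $\Aa$. For $j\ge2$ we then have
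\begin{equation}\label{ids}
X_1=2X^A_n,\qquad X_j=X^A_{j^+}+X^A_{j^-},\qquad e^A_{j^\pm}\iota_j=\pm i\,e^A_{j^\pm},\qquad e_j\mp i\iota_j=2e^A_{j^\pm}.
\end{equation}
For a complex $M$ of bigraded $\Ba$-modules or bimodules, let $M_\C$ be $\C\otimes_\R M$ with the parity forgotten. On modules this is the functor $\Aa\otimes_\Ba-$. It carries $\otimes_\Ba$ to $\otimes_\Aa$.

\subsection{The bimodule complexes}
Put $U_k^A=\Aa e^A_k\otimes_\C e^A_k\Aa$ and
\[
\cR_k=\big(U^A_k\to\Aa\big),\qquad \cR'_k=\big(\Aa\to U^A_k\{-1\}\big),
\]
with $\Aa$ in cohomological degree $0$. The first map is multiplication. The second sends $1$ to
\[
\gamma^A_k=X^A_k\otimes e^A_k+e^A_k\otimes X^A_k+\sum_{|l-k|=1}(l|k)^A\otimes(k|l)^A .
\]

\begin{theorem}[{\cite[Proposition 2.4, Theorem 2.5 and their proofs]{KS}}]\label{KS1}
Up to homotopy equivalence of complexes of graded bimodules, $\cR_k'$ is inverse to $\cR_k$, and the $\cR_k$ satisfy the relations of $\cA(A_{2n-1})$.
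\end{theorem}

Thus each braid $\beta$ has a complex $\cR_\beta$, and acts on $\cK_A$ by $\cR_\beta\otimes_\Aa-$. Remark \ref{conv} compares our conventions with those of \cite{KS}.

In type $B$, put $U_j=\Ba e_j\otimes_{K_j}e_j\Ba$ and define
\[
R_j=\big(U_j\to\Ba\big),\qquad R'_j=\big(\Ba\to U_j\{-1\}\big)
\]
in the same way. The element $\gamma_j$ is given by the formula above without superscripts, with the extra term $-\iota_2(2|1)\otimes(1|2)\iota_2$ when $j=1$. Since $\C\otimes_\R K_j=\bigoplus_{k\in\{j^+,j^-\}}\C e^A_k$, we have
\[
(U_j)_\C=\bigoplus_{k\in\{j^+,j^-\}}U^A_k,\qquad \gamma_1=2\gamma^A_n,\qquad\gamma_j=\gamma^A_{j^+}+\gamma^A_{j^-}\quad(j\ge2).
\]
In particular $\gamma_j$ commutes with $\Ba$, so $R_j'$ is a complex of bimodules.

Assign $R_j$ to the letter $\sigma_j$ and $R'_j$ to $\sigma_j^{-1}$, \emph{shifted by $\sh1$ when $j=1$}. For a word $W$, let $R_W$ be the tensor product of the complexes of its letters. For $j\ge2$ we have $e^A_{j^+}\Aa e^A_{j^-}=0$, so $\cR_{j^+}\otimes_\Aa\cR_{j^-}=(U^A_{j^+}\oplus U^A_{j^-}\to\Aa)$, and similarly for the inverses. Hence
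\begin{equation}\label{words}
(R_W)_\C\cong\cR_{\Psi(W)} .
\end{equation}

\section{Descending the Categorical Action from Type $A$ to Type $B$}\label{rel}

In this section we prove two lemmas and obtain the bottom row of the square. The same two lemmas will give the equivariance of $L_B$.

Let $M,N$ be bounded complexes of finite dimensional bigraded $\Ba$-modules, or of bimodules. With $\Hom$ taken in the homotopy category, put
\[
H(N,M)=\Hom(N,M)\oplus\Hom(N\sh1,M).
\]
A map of $\Z$-graded modules is uniquely the sum of an even map and an odd map. So $H(N,M)$ is the morphism space obtained by forgetting parity. Extension of scalars is exact and commutes with $\Hom$ of finite dimensional modules, so
\begin{equation}\label{hom}
\C\otimes_\R H(N,M)=\Hom(N_\C,M_\C).
\end{equation}

\begin{lemma}\label{descent}
If $E=H(N,N)$ is a field and $M_\C\cong N_\C$, then $M\cong N\sh s$ for some $s\in\Z/2\Z$.
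\end{lemma}
\begin{proof}
By \eqref{hom}, $H(N,M)$ has the same real dimension as $E$, so it is one dimensional over $E$. Choose a nonzero morphism $f:N\sh s\to M$; it is a basis. An isomorphism $N_\C\to M_\C$ then has the form $f_\C\circ a$ with $a\in\C\otimes_\R E$. The element $a$ has a left inverse in a finite dimensional algebra, so it is invertible. Hence $f_\C$ is invertible, and the cone $C$ of $f$ has $C_\C\cong0$. Now \eqref{hom} gives $H(C,C)=0$, so $C\cong0$.
\end{proof}

Let $M^a_{g,s}$ be the part of $M$ in cohomological degree $a$, internal degree $g$ and parity $s$. The \emph{superdimension}
\[
\sdim_qM=\sum_{a,g,s}(-1)^{a+s}q^g\dim_\R M^a_{g,s}
\]
is a homotopy invariant that changes sign under $\sh1$. We write $\sdim M$ for its value at $q=1$.

\begin{lemma}\label{super}
We have $\sdim_qP_1=1+q$. For $j\ge2$ we have $P_j\cong P_j\sh1$ and $\sdim_qP_j=0$. On $\cK_B$, the letter $\sigma_1^{\pm1}$ multiplies $\sdim_q$ by $q^{\pm1}$, and the other letters preserve it. In particular, every word preserves $\sdim$.
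\end{lemma}
\begin{proof}
Let $j\ge2$. Right multiplication by $\iota_j$ is an odd automorphism of $P_j$, and left multiplication by $\iota_j$ is an odd linear automorphism of each $e_jM^a$. So $\sdim_qP_j=0$ and $\sdim_qM=\sdim_qe_1M$. As $e_1P_1$ has basis $e_1,X_1$, we get $\sdim_qP_1=1+q$.

The terms of $U_j\otimes_\Ba M=P_j\otimes_{K_j}e_jM$ are sums of shifts of $P_j$. Its superdimension is therefore $0$ for $j\ge2$, and $(1+q)\sdim_qM$ for $j=1$. Including the shift $\sh1$, the factors for $\sigma_1$ and $\sigma_1^{-1}$ are $-(1-(1+q))=q$ and $-(1-q^{-1}(1+q))=q^{-1}$.
\end{proof}

\begin{theorem}\label{action}
The functors $R_W\otimes_\Ba-$ define a weak action of $\cA(B_n)$ on $\cK_B$, and $\Aa\otimes_\Ba-:\cK_B\to\cK_A$ is equivariant.
\end{theorem}
\begin{proof}
Let $W$ be a word that is trivial in $\cA(B_n)$. Then $(R_W)_\C\cong\Aa$ by \eqref{words} and Theorem \ref{KS1}. The endomorphisms of the graded bimodule $\Aa$ are its central elements of degree $0$, which are the scalars. So $H(\Ba,\Ba)=\R$ by \eqref{hom}, and Lemma \ref{descent} gives $R_W\cong\Ba\sh s$. Since $W$ preserves $\sdim P_1=2$, we have $s=0$. It follows that, for any word $W$, the complex $R_W$ depends up to homotopy equivalence only on the class of $W$ in $\cA(B_n)$. Equivariance is \eqref{words}.
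\end{proof}

\section{Main Theorem}\label{mainsec}

In this section we define the two vertical maps of the square and finish the proof of Theorem \ref{intro}.

\subsection{Complexes of multicurves (Type $A$)}
Give an essential segment $x\to w$ in $\D^A$ the \emph{label} $p=X^A_{x_0}$ if $x_0=w_0$, and $p=(x_0|w_0)^A$ otherwise. Label the essential segments of $\D^B$ outside $D_0$ in the same way, by elements of $\Ba$. With our bigradings of the chords,
\begin{equation}\label{rule}
w_1=x_1+1,\qquad w_2=x_2-\deg p .
\end{equation}
To the right of $\theta_n$ this is \eqref{KSrule}. To the left it follows by symmetry and Lemma \ref{lift}(1).

The complex of a bigraded admissible multicurve $\ddot c$ is the sum over its crossings
\[
L_A(\ddot c)=\bigoplus_xP^A_{x_0}[-x_1]\{x_2\}.
\]
Each essential segment $x\to w$ contributes to the differential the map from the summand of $x$ to the summand of $w$ given by right multiplication by its label.

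\begin{theorem}[{\cite[Lemma 4.1 and Theorem 4.3]{KS}}]\label{KS2}
$L_A(\ddot c)$ is a complex whose isomorphism class depends only on the isotopy class of $\ddot c$, and $L_A(\beta\ddot c)\cong\cR_\beta\otimes_\Aa L_A(\ddot c)$ for all $\beta\in\cA(A_{2n-1})$.
\end{theorem}

This is stated in \cite{KS} for one curve, and extends to multicurves by taking direct sums.

\begin{remark}\label{conv}
The algebra of \cite{KS} is defined over $\Z$ and has an extra vertex $0$, which does not occur in the complexes of our curves. Multiplying by $1-e_0$ (on both sides, for bimodules) and tensoring with $\C$ removes these differences.

Their grading $\deg'$ puts every $(k+1|k)$ in degree $1$ and every $(k|k+1)$ in degree $0$. For a path $p$ from $k$ to $l$ we have $\deg p=\deg'p+t_k-t_l$, where $t_k=\max(n-k,0)$. So shifting each $e^A_kM$ by $t_k$ is an equivalence of graded module categories that takes $P^A_k$ to $P^A_k\{t_k\}$ and intertwines the functors $\cR_k$. Comparing \eqref{KSrule} with \eqref{rule} shows that our local index on $\theta_k$ is theirs plus $(0,t_k)$. Hence this equivalence takes their complex of a curve to $L_A$.
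\end{remark}

\subsection{Complexes of curves (Type $B$)}
For a trigraded admissible curve $\check c$, put
\[
L_B(\check c)=\bigoplus_yP_{y_0}[-y_1]\{y_2\}\sh{y_3},
\]
and let $u_y$ be the generator $e_{y_0}$ of the summand of $y$. For a $1$-crossing $y$, put $u'_y=u_{y'}$ if $y$ is paired, and $u'_y=0$ if not. The differential is $\partial=\sum\partial_{yz}$, summed over the essential segments $y\to z$ outside $D_0$. If the segment has label $p$, the module map $\partial_{yz}$ is given by
\[
\begin{array}{lll}
y_0,z_0\ge2: & u_y\mapsto p\,u_z; &\\[2pt]
(y_0,z_0)=(2,1): & u_y\mapsto(2|1)u_z-\iota_2(2|1)u'_z; &\\[2pt]
(y_0,z_0)=(1,2): & u_y\mapsto(1|2)u_z, & u'_y\mapsto(1|2)\iota_2u_z;\\[2pt]
(y_0,z_0)=(1,1): & u_y\mapsto X_1u_z, & u'_y\mapsto X_1u'_z .
\end{array}
\]
The last column is omitted when $y$ is unpaired, and all other generators go to zero. These are the rules of \cite[Section 1.5.2]{Nge} written on generators; the primed terms are the modifications made there. By Lemma \ref{lift} and \eqref{rule}, $\partial$ raises the cohomological degree by one and preserves both internal gradings. That $\partial^2=0$ will follow from Proposition \ref{commutes}.

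\subsection{Main result}

\begin{proposition}\label{commutes}
There is an isomorphism of graded modules $L_B(\check c)_\C\cong L_A(\m(\check c))$ that intertwines the differentials.
\end{proposition}
\begin{proof}
In $L_B(\check c)_\C=\bigoplus_y\Aa u_y$, put
\[
v^\pm_y=e^A_{j^\pm}u_y\quad\text{if }y_0=j\ge2,\qquad\qquad v^\pm_y=u_y\mp iu'_y\quad\text{if }y_0=1 .
\]
If $y$ is paired, then $v_y^+,v_y^-$ span the same plane as $u_y,u_{y'}$, and $v^\mp_{y'}=\pm i\,v^\pm_y$. If $y$ is unpaired, then $v^+_y=v^-_y=u_y$. These proportionalities match the identifications $y^\pm=(y')^\mp$ of Lemma \ref{lift}(3). So for each crossing $x=y^\pm$ of $\m(\check c)$, the vector $v_x=v_y^\pm$ is defined up to a nonzero scalar, and
\[
L_B(\check c)_\C=\bigoplus_x\Aa v_x,\qquad \Aa v_x\cong P^A_{x_0}[-x_1]\{x_2\}.
\]

Let $y\to z$ be an essential segment outside $D_0$, and let $p^\pm$ be the labels of its lifts $y^\pm\to z^\pm$. The map $\partial_{yz}$ kills every summand except those of $y^\pm$. We claim that
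\begin{equation}\label{key}
\partial_{yz}(v^\pm_y)=
\begin{cases}
p^\pm v^\pm_z&\text{if }y_0\ge2,\\
2p^\pm v^\pm_z&\text{if }y\text{ is a paired $1$-crossing},\\
p^+v^+_z+p^-v^-_z&\text{if }y\text{ is an unpaired $1$-crossing}.
\end{cases}
\end{equation}
Each case follows from \eqref{ids}. If $y_0=j\ge2$, multiply the defining rule by $e^A_{j^\pm}$. The result is $p^\pm v_z^\pm$ when $z_0\ge2$, and $(2^\pm|n)^A(u_z\mp iu'_z)=p^\pm v_z^\pm$ when $z_0=1$. If $y$ is paired, the rules for $z_0=2$ and $z_0=1$ give respectively
\[
(1|2)(e_2\mp i\iota_2)u_z=2(n|2^\pm)^Av^\pm_z,\qquad X_1(u_z\mp iu'_z)=2X^A_nv^\pm_z .
\]
If $y$ is unpaired, they give
\[
(1|2)u_z=(n|2^+)^Av^+_z+(n|2^-)^Av^-_z,\qquad X_1u_z=X^A_n(v^+_z+v^-_z).
\]

By \eqref{key} and Lemma \ref{lift}(3), each essential segment $x\to w$ of $\m(\check c)$, with label $p$, contributes a component $v_x\mapsto\lambda\,p\,v_w$ to $\partial$ for some $\lambda\in\C^\times$. There are no other components. Every component of $\m(\check c)$ is an arc, so its crossings and essential segments form a path. Walk along this path, and rescale each new $v_x$ so that the scalar of the segment just traversed becomes $1$. Then $\partial$ is the differential of $L_A(\m(\check c))$.
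\end{proof}

\begin{lemma}\label{sign}
If $c$ ends at $0$, then $\sdim L_B(\check c)=\pm2$, and the sign depends only on whether $\check c$ is incoming.
\end{lemma}
\begin{proof}
By Lemma \ref{super}, only $1$-crossings contribute. Paired crossings cancel by Lemma \ref{lift}(2). So $\sdim L_B(\check c)=2(-1)^{y_1+y_3}$, where $y$ is the unpaired crossing.

At $y^+$, the angle from the oriented chord $d_1^+$ to the oriented arc $\m(\check c)$ is $\pi(\phi_1-\psi_1)$ modulo $2\pi$. By \eqref{index}, this number lies strictly between $\pi(y_1-1)$ and $\pi y_1$. So the parity of $y_1$ records the direction in which the arc crosses $d_1^+$ there. The arc joins $y^+$ to $0$ inside $S$, so this parity also records whether the half containing $y^+$ is oriented towards $0$. The index $y_3$ records whether that half is marked. Exactly one half is oriented towards $0$, so $y_1+y_3$ modulo $2$ records whether the marked half is.
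\end{proof}

\begin{theorem}\label{main}
The square of Theorem \ref{intro} commutes, and $\m$, $L_A$, $L_B$ and $\Aa\otimes_\Ba-$ are all $\cA(B_n)$-equivariant.
\end{theorem}
\begin{proof}
Commutativity is Proposition \ref{commutes}. The maps $\m$, $\Aa\otimes_\Ba-$ and $L_A$ are equivariant by Proposition \ref{mequiv}, Theorem \ref{action} and Theorem \ref{KS2}. It remains to treat $L_B$.

Let $\check b$ be any trigrading of some $b_j$, and put $N=L_B(\check b)$. This is a shift of $P_j$, so $H(N,N)$ is the degree zero part $K_j$ of $e_j\Ba e_j$, which is a field. For $\sigma\in\cA(B_n)$, choose any normal form of $\sigma\check b$ and put $M=\sigma^{-1}L_B(\sigma\check b)$. The facts just listed give
\[
M_\C\cong\Psi(\sigma)^{-1}L_A\big(\Psi(\sigma)\m(\check b)\big)\cong L_A(\m(\check b))\cong N_\C .
\]
By Lemma \ref{descent}, $M\cong N\sh s$. If $j\ge2$, then $N\sh1\cong N$. If $j=1$, then Lemmas \ref{super} and \ref{sign} and Proposition \ref{mequiv} give
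\[
\sdim M=\sdim L_B(\sigma\check b)=\sdim N\ne0,
\]
so $s=0$. In both cases $L_B(\sigma\check b)\cong\sigma N$.

Every trigraded admissible curve has the form $\check c=\tau\check b$ for some $\tau\in\cA(B_n)$ and some such $\check b$. Hence $L_B(\check c)$ is independent of the chosen normal form, and
\[
L_B(\sigma\check c)\cong\sigma\tau N\cong\sigma L_B(\check c).\qedhere
\]
\end{proof}

\begin{corollary}\label{faithful}
The action of $\cA(B_n)$ on $\cK_B$ is faithful.
\end{corollary}
\begin{proof}
Suppose that $\sigma$ fixes every object up to isomorphism. Then $L_B(\sigma\check b_j)\cong L_B(\check b_j)$ for all $j$. The entries of $\partial$ lie in the radical of $\Ba$, so both complexes are minimal and have isomorphic terms. Thus $\sigma b_j$ has a single crossing, which lies on $d_j$, and so it is isotopic to $b_j$. Hence $\sigma$ commutes with every twist $\sigma_j$.

The centre of $\cA(B_n)$ is generated by $(\sigma_1\cdots\sigma_n)^n$ \cite[\S7]{BS}, so $\sigma=(\sigma_1\cdots\sigma_n)^{nk}$ for some $k\in\Z$. By Lemma \ref{super}, $\sigma$ multiplies $\sdim_qP_1=1+q$ by $q^{nk}$. Therefore $k=0$.
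\end{proof}

\end{document}
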